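\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\gL}{\mathrel{\mathcal L}}
\newcommand{\gR}{\mathrel{\mathcal R}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\Rh}{\mathrm{Rh}}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}

\title{A short proof of the Rhodes--Silva embedding theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}\small
2020 Mathematics Subject Classification: 20M10, 20M20, 20M30
\end{center}

\begin{abstract}
Rhodes and Silva embedded the Rhodes expansion of a finite $\cJ$-above
semigroup, cut down to generators, in an iterated wreath product of
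permutations and constants. Their embedding has the Zeiger property and
realizes a prescribed length function. We give a short, self-contained
proof, based on truncating $\cL$-chains at each height. It also yields
full, rather than partial, transformations.
\end{abstract}

\section{Introduction}

This paper reproves the main result of Rhodes and Silva
\cite[Theorem 8.21]{RS}, together with their identification of its
length function \cite[Corollary 8.23]{RS}. They start from a length
function, check its axioms, and apply the Chiswell construction. The
resulting tree is then analysed through minimal representatives, Rees
coordinates, five families of branching vertices and six labelling
rules. We reverse the order. We write down a coarser tree whose vertices
are truncated chains, so that the sons of a vertex can be read off and
labelled by three rules. One general proposition turns the action on
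this tree into a wreath product embedding. The length function is
computed last, and its axioms then need no verification. No result of
\cite{RS} is used, and the only background is Green's Lemma and the
Sch\"utzenberger group. The embedding consists of total maps, and the
Zeiger property holds at every word, not just at the words that encode
vertices.

The ingredients come from the holonomy method. The encoding in Section 5
is Zeiger's \cite{Zei}, in the form used in \cite[Section 7]{RS}.
Arranging chains in a tree by height follows \cite{Rho,RS}, and the use
of two levels for each height follows \cite{RS}; compare also the
positioned chains of \cite{EgN}. Taking a product of label sets at each
level is Eilenberg's device \cite{Eil}. Our contribution is the direct
use of truncations, together with Proposition \ref{extend}.

Holonomy decompositions of infinite semigroups go back to \cite{HLR}.
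Elston and Nehaniv \cite{ElN} gave a simplified embedding of the Rhodes
expansion of any stable semigroup. Its target is a cascade integral of
permutation-reset semigroups with zero adjoined (we rely here on their
abstract). The simple proof of Rhodes, Schilling and Silva \cite{RSS}
concerns the Karnofsky--Rhodes expansion of a finite semigroup, and its
conclusion is a faithful action on a tree. The streamlined proof in
\cite{EgN} concerns chains of subsets in a finite transformation
semigroup. These statements differ from the one proved in Section 6.

\section{Elliptic actions and wreath products}

Transformations act on the right. Fix $\delta\in\mathbb N\cup\{\omega\}$;
the letter $n$ always denotes an integer with $0\le n\le\delta$.

Let $(X_n,M_n)$, $1\le n\le\delta$, be transformation monoids. A
\emph{word} of length $n$ is an element of $X_n\times\dots\times X_1$.
An element $\varphi$ of the \emph{wreath product}
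$\cdots\circ(X_2,M_2)\circ(X_1,M_1)$ is specified by a \emph{local map}
$\varphi^x\in M_n$ for each word $x$ of length $n-1<\delta$. It fixes
the empty word and acts on the others by
\[
(a,x)\varphi=(a\varphi^x,\,x\varphi)\qquad(a\in X_n).
\]
Thus $(\varphi\psi)^x=\varphi^x\psi^{x\varphi}$. We say that $\varphi$
has the \emph{Zeiger property} if, whenever $x$ has odd length and
$\varphi^x$ is not constant, $\varphi^{x'}$ is the identity for all
longer words $x'$ ending in $x$.

Let $T$ be a rooted tree of depth $\delta$ in which every vertex of
depth less than $\delta$ has a son. Let a monoid $N$ act on $T$
\emph{elliptically}, that is, preserving depth and the relation of
father to son. A \emph{labelling} of $T$ consists of
\begin{itemize}
\item a \emph{type} $\lambda(v)$ for each vertex $v$ of depth less than
$\delta$;
\item a set $Z_\lambda$ and a group $G_\lambda$ of permutations of
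$Z_\lambda$, for each type $\lambda$;
\item a bijection from the sons of each such $v$ onto $Z_{\lambda(v)}$.
\end{itemize}
Each $\tau\in N$ sends sons of $v$ to sons of $v\tau$. It therefore
induces a map $\tau^v:Z_{\lambda(v)}\to Z_{\lambda(v\tau)}$, and
$(\sigma\tau)^v=\sigma^v\tau^{v\sigma}$. Call $v$ \emph{$\tau$-open} if
$\tau^w$ is nonconstant for some $w$ on the path from the root to $v$,
endpoints included.

Let $\Lambda_n$ be the set of types occurring at depth $n-1$, and put
\begin{equation}\label{components}
X_n=\prod_{\lambda\in\Lambda_n}Z_\lambda,\qquad
M_n=\Bigl(\bigoplus_{\lambda\in\Lambda_n}G_\lambda\Bigr)\cup
\{\text{constant maps on }X_n\},
\end{equation}
where the direct sum acts coordinatewise. Every word $x$ determines a
vertex $\langle x\rangle$. The empty word gives the root, and if
$\langle x\rangle=v$, then $\langle a,x\rangle$ is the son of $v$
labelled by the coordinate $a_{\lambda(v)}$. Every vertex of depth $n$
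arises from a word of length $n$.

\begin{proposition}\label{extend}
Suppose that
\begin{equation}\label{open}
\lambda(v\tau)=\lambda(v)\quad\text{and}\quad\tau^v\in G_{\lambda(v)}
\qquad\text{whenever $v$ is $\tau$-open.}
\end{equation}
Then there is a monoid morphism $\tau\mapsto\varphi_\tau$ from $N$ to the
wreath product of the monoids \eqref{components} such that:
\begin{itemize}
\item[(i)] the local map of $\varphi_\tau$ at $x$ is
$\tau^v\in G_{\lambda(v)}$ if $v=\langle x\rangle$ is $\tau$-open, and is
constant otherwise;
\item[(ii)] $\varphi_\sigma$ and $\varphi_\tau$ agree on the words of
length $n$ if and only if $\sigma$ and $\tau$ agree on the vertices of
depth $n$.
\end{itemize}
\end{proposition}

\begin{proof}
We first show that
\begin{equation}\label{cocycle}
v\text{ is $\sigma\tau$-open}\iff
v\text{ is $\sigma$-open and }v\sigma\text{ is $\tau$-open}.
\end{equation}
If $\sigma^w\tau^{w\sigma}$ is nonconstant, so are both factors, which
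gives one direction. Conversely, let $\sigma^w$ and $\tau^{w'\sigma}$ be
nonconstant, with $w,w'$ on the path to $v$, and let $u$ be the deeper of
$w,w'$. By \eqref{open}, $\sigma^u$ and $\tau^{u\sigma}$ are permutations
of the same set. One of them is nonconstant, hence so is their product
$(\sigma\tau)^u$.

Fix a base point in each $Z_\lambda$. For $v$ of depth $n-1$, define
$\wh\tau^{\,v}\in M_n$ by
\[
(a\wh\tau^{\,v})_\mu=
\begin{cases}
a_{\lambda(v)}\tau^v&\text{if }\mu=\lambda(v\tau),\\
a_\mu&\text{if $\mu\ne\lambda(v\tau)$ and $v$ is $\tau$-open},\\
\text{the base point of }Z_\mu&\text{otherwise.}
\end{cases}
\]
If $v$ is $\tau$-open, this is $\tau^v$ acting on the coordinate
$\lambda(v)$. If not, $\tau^v$ is constant and so is $\wh\tau^{\,v}$. We
claim that
\begin{equation}\label{hat}
\wh{\sigma\tau}^{\,v}=\wh\sigma^{\,v}\,\wh\tau^{\,v\sigma}.
\end{equation}
In the coordinate $\lambda(v\sigma\tau)$, both sides send $a$ to
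$a_{\lambda(v)}\sigma^v\tau^{v\sigma}$. Let $\mu$ be any other coordinate,
and use \eqref{cocycle}. If $v\sigma$ is not $\tau$-open, both sides give
the base point. If it is, then
$\mu\ne\lambda(v\sigma\tau)=\lambda(v\sigma)$. Both sides then give
$a_\mu$ when $v$ is $\sigma$-open, and the base point when it is not.

Let $\varphi_\tau$ have local map $\wh\tau^{\,\langle x\rangle}$ at $x$,
so that (i) holds. The first line of the definition of $\wh\tau^{\,v}$
gives, by induction on length,
\begin{equation}\label{equivariant}
\langle x\varphi_\tau\rangle=\langle x\rangle\tau .
\end{equation}
With \eqref{hat}, this yields
$\varphi_{\sigma\tau}=\varphi_\sigma\varphi_\tau$. Also $\wh1^{\,v}$ is
always the identity. This is clear if $v$ is $1$-open. Otherwise $v$ and
its ancestors have one son each, so $v$ is the only vertex of its depth
and $X_n$ is a singleton.

In (ii), the ``only if'' part follows from \eqref{equivariant}.
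Conversely, the action of $\tau$ at depth $n$ determines its action at
all smaller depths. For each $v$ of depth less than $n$, it thus
determines $v\tau$, $\tau^v$ and whether $v$ is $\tau$-open, and hence
determines $\wh\tau^{\,v}$.
\end{proof}

\section{The Rhodes expansion}

From now on, $M$ is a semigroup generated by a set $Y$ and is
\emph{finite $\cJ$-above}: only finitely many elements lie $\cJ$-above
any given one. We adjoin a new identity $I$ and take Green's relations in
the resulting monoid $M^I$. The \emph{height} $h(m)$ is the largest $k$
for which there is a chain
$m=a_k<_{\cJ}\dots<_{\cJ}a_0=I$. We use the following standard facts
\cite{CP}.

\smallskip\noindent\emph{Stability.} If $a\le_{\cR}b$, then
$h(a)\ge h(b)$, with equality exactly when $a\gR b$; dually for $\cL$.
Indeed, equal heights give $a=bs$ and $b=uav$ for some $s,u,v$, so
$b=u^jb(sv)^j$ for all $j$. The powers of $sv$ lie $\cJ$-above $b$, so one
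of them is an idempotent $e$, and $b=be\in aM^I$. It follows that, within
a $\cJ$-class, every $\cR$-class meets every $\cL$-class: if $b=uav$ and
$h(a)=h(b)$, then $a\gR av\gL b$.

\smallskip\noindent\emph{Green's Lemma.} If $pt\gR p$, then right
multiplication by $t$ is a bijection $M^Ip\to M^Ipt$, whose inverse is
also a right multiplication. It keeps each element in its $\cR$-class, and
maps $\cL$-classes onto $\cL$-classes and $\cH$-classes onto
$\cH$-classes.

\smallskip\noindent\emph{Sch\"utzenberger groups.} The permutations of an
$\cH$-class that are given by right multiplications form a group. Up to
isomorphism, it depends only on the $\cJ$-class.

\smallskip
The \emph{Rhodes expansion} $\Rh(M^I)$ is the monoid of chains
\[
\sigma=(m_l,\dots,m_0),\qquad m_l<_{\cL}\dots<_{\cL}m_0=I .
\]
We read from right to left, so $m_l$ is the \emph{last} term. Heights
increase strictly along a chain. \emph{Throughout, $t$ denotes the last
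term of the chain $\tau$.} To form $\sigma\tau$, write
$m_lt,\dots,m_1t$ to the left of $\tau$, noting that $m_0t=t$, and keep
only the leftmost entry in each $\cL$-class. Let
\[
N=\Rh_Y(M^I)
\]
be the submonoid generated by the chains $(y,I)$ with $y\in Y$.

\begin{lemma}\label{left}
Let $\sigma=(m_l,\dots,m_0)\in\Rh(M^I)$.
\begin{itemize}
\item[(i)] Any product $\rho\sigma$ arises from $\sigma$ by replacing
$m_l$ with an element of $\cL_{m_l}$ and appending zero or more terms.
Every such replacement is achieved by some $\rho\in N$, with nothing
appended.
\item[(ii)] $\sigma\in N$ if and only if, for each $i<l$, there is
$y\in Y$ with $m_{i+1}\gL ym_i$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The first claim is immediate from the product rule. If
$y_r\cdots y_1m_l\gL m_l$ with $r\ge0$ and $y_j\in Y$, then all
$y_j\cdots y_1m_l$ lie in $\cL_{m_l}$, and we take
$\rho=(y_r,I)\cdots(y_1,I)$.

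(ii) Left multiplication by $(y,I)$ replaces $m_l$ with $ym_l$ if
$ym_l\gL m_l$, and appends $ym_l$ otherwise. Both operations preserve the
condition. Conversely, a chain satisfying the condition is built from
$(I)$ by repeatedly appending $ym_i$ and then replacing it with
$m_{i+1}$, as (i) allows.
\end{proof}

\begin{lemma}\label{right}
Let $\sigma=(m_l,\dots,m_0)$ and $\tau$ be chains, and let $0\le i\le l$.
\begin{itemize}
\item[(i)] $\sigma\tau$ has a term in $\cL_{m_it}$. This class, and the
earlier terms of $\sigma\tau$, depend only on $\tau$, $\cL_{m_i}$ and
$m_{i-1},\dots,m_0$.
\item[(ii)] If $h(m_it)=h(m_i)=k$, then $m_jt\gR m_j$ for $i\le j\le l$,
and the terms of $\sigma\tau$ of height at least $k$ are exactly
$m_lt,\dots,m_it$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The class $\cL_{m_it}$ depends only on $\cL_{m_i}$ and $t$. The
earlier terms are selected from the entries strictly $\cL$-above this
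class, and all of those stand to the right of $m_it$.

(ii) Stability gives $m_it\gR m_i$, and then Green's Lemma gives
$m_jt\gR m_j$ for $j\ge i$. So $m_lt,\dots,m_it$ have distinct heights and
are all kept. Every other entry that is kept lies strictly $\cL$-above
$m_it$, and so has height less than $k$.
\end{proof}

\section{The tree of truncated chains}

Let $\delta=2+2\sup\{h(m)\mid m\in M\}$. Take $\sigma\in N$ and
$n\le\delta$, and write $k=\lfloor n/2\rfloor$. Let $\pi$ be the list of
terms of $\sigma$ of height less than $k$, and let $m$ be the next term,
if there is one. The \emph{truncation} of $\sigma$ at depth $n$ is
\[
[\sigma]_n=(n,C,\pi),\qquad
C=\begin{cases}
\emptyset&\text{if there is no next term},\\
\cH_m&\text{if $n$ is odd and $h(m)=k$},\\
\cL_m&\text{otherwise.}
\end{cases}
\]
It is \emph{active} if $C$ is a class of height $k$. Since
$[\sigma]_{n+1}$ determines $[\sigma]_n$, the truncations form a tree $T$
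with root $(0,\{I\},(\,))$, in which $[\sigma]_n$ is the father of
$[\sigma]_{n+1}$. Put
\[
Q(m)=\{\emptyset\}\cup\{\cL_{ym}\mid y\in Y,\ ym<_{\cL}m\}.
\]
By Lemma \ref{left}(ii), the sons of a vertex of depth less than $\delta$
are as follows.
\begin{itemize}
\item[(T1)] An inactive vertex $(n,C,\pi)$ has the single son
$(n+1,C,\pi)$.
\item[(T2)] An active vertex $(2k,C,\pi)$ has the sons $(2k+1,C',\pi)$,
where $C'$ is any $\cH$-class in $C$.
\item[(T3)] An active vertex $(2k+1,C,\pi)$ has the sons
$(2k+2,C',(m,\pi))$, where $m\in C$ and $C'\in Q(m)$.
\end{itemize}

\begin{lemma}\label{action}
The rule $[\sigma]_n\tau=[\sigma\tau]_n$ defines a faithful elliptic
action of $N$ on $T$. If $\tau$ sends two sons of $v=(n,C,\pi)$ to
distinct vertices, then $v$ is active and $h(mt)=h(m)$ for all $m\in C$.
\end{lemma}

\begin{proof}
Let $[\sigma]_n=[\sigma']_n=(n,C,\pi)$ and $k=\lfloor n/2\rfloor$. If
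$C=\emptyset$, then $\sigma=\sigma'$. Otherwise let $m,m'\in C$ be the
terms that follow $\pi$ in $\sigma,\sigma'$. Put $j=h(mt)$, which is at
least $k$ and is the same for all elements of $C$. By
Lemma \ref{right}(i), $[\sigma\tau]_{2j}=[\sigma'\tau]_{2j}$.

If $j>k$, then $2j\ge n+1$, so even
$[\sigma\tau]_{n+1}=[\sigma'\tau]_{n+1}$. If $j=k$, then $h(m)=k$, and
$[\sigma\tau]_n=[\sigma'\tau]_n$ is already known for even $n$. For odd
$n$, Lemma \ref{right}(ii) shows that the terms of height $k$ in
$\sigma\tau$ and $\sigma'\tau$ are $mt$ and $m't$, and that
$mt\gR m\gR m'\gR m't$. These terms are thus $\cH$-equivalent, as
required.

So the action is well defined, and it is plainly elliptic. Two sons can
have distinct images only in the case $j=k$, which proves the last
assertion. The action is faithful because $[(I)]_n\tau=[\tau]_n$ lists all
of $\tau$ when $n=2h(t)+2$.
\end{proof}

\section{The Zeiger labelling}

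Choose a representative in every $\cR$-class. For $p\in M^I$, let $\ol p$
be the representative of $\cR_p$, and fix $p^*$ with $pp^*=\ol p$. For
$a=zp\in M^Ip$, write
\[
a/p=ap^*=z\ol p ,
\]
and extend this notation to subsets of $M^Ip$. Then
\begin{equation}\label{invariant}
(at)/(pt)=a/p\qquad\text{whenever }pt\gR p,
\end{equation}
since both sides equal $z\ol p$. By Green's Lemma, $a/p\gR a$. Moreover
$(ym)/m=y\ol m$, so $C'\mapsto C'/m$ is a bijection $Q(m)\to Q(\ol m)$.

In each $\cH$-class choose an element $c$, and put $\gamma(a)=ac^*$ for
$a\in\cH_c$. By Green's Lemma again, $\gamma$ maps each $\cH_a$
bijectively onto $\cH_{\ol a}$.

We label $T$ by one rule for each of (T1)--(T3). Types given by different
rules are regarded as distinct.
\begin{itemize}
\item[(Z1)] Inactive vertices have type $0$, where $Z_0$ is a singleton.
\item[(Z2)] An active vertex $(2k,C,\pi)$ has as its type the $\cJ$-class
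$J\supseteq C$. The set $Z_J$ consists of the $\cR$-classes in $J$, and
$G_J$ is trivial. The son $(2k+1,C',\pi)$ is labelled by the $\cR$-class
containing $C'$.
\item[(Z3)] An active vertex $(2k+1,C,\pi)$ has as its type the
$\cR$-class $R\supseteq C$. If $r$ represents $R$, then
$Z_R=\cH_r\times Q(r)$, and $G_R$ is the Sch\"utzenberger group of
$\cH_r$, acting on the first factor. The son $(2k+2,C',(m,\pi))$ is
labelled
\[
\bigl(\gamma(m/p),\;C'/m\bigr),
\]
where $p$ is the last term of $\pi$ (or $I$, if $\pi$ is empty).
\end{itemize}
Each rule gives a bijection from the sons onto the label set. In (Z2),
this is because $C$ meets every $\cR$-class of $J$. In (Z3), Green's Lemma
shows that $m\mapsto\gamma(m/p)$ is a bijection $C\to\cH_r$, and that both
it and its inverse are right multiplications.

\begin{lemma}\label{zeiger}
If $v$ is $\tau$-open, then $\lambda(v\tau)=\lambda(v)$ and
$\tau^v\in G_{\lambda(v)}$. If some proper ancestor of $v$ of odd depth is
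$\tau$-open, then $\tau^v$ is the identity.
\end{lemma}

\begin{proof}
Let $v$ be $\tau$-open of depth $n$. Let $w$ be the first vertex on the
path from the root to $v$ with $\tau^w$ nonconstant, and let its depth be
$2k$ or $2k+1$. Take any $\sigma=(m_l,\dots,m_0)\in N$ with
$[\sigma]_n=v$. By Lemma \ref{action} applied to $w$, the chain $\sigma$
has a term $m_i$ with $h(m_it)=h(m_i)=k$. By Lemma \ref{right}(ii), the
terms of $\sigma\tau$ of height at least $k$ are the elements $m_jt$ with
$j\ge i$, and $m_jt\gR m_j$. As $n\ge2k$, it follows that $v$ and $v\tau$
have the same type.

Now compare the labels of $[\sigma]_{n+1}$ and $[\sigma\tau]_{n+1}$. Under
(Z1) they are equal. Under (Z2) they are $\cR_{m_j}$ and $\cR_{m_jt}$ for
some $j\ge i$, and so are equal again. Under (Z3) we have $n=2h(m_j)+1$
with $j\ge i$. The second component is $\emptyset$ or the $\cL$-class of
$m_{j+1}/m_j$, and is unchanged by \eqref{invariant}. If $j>i$, the first
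component $\gamma(m_j/m_{j-1})$ is unchanged for the same reason. Hence
$\tau^v$ is the identity unless $n=2k+1$.

If $v=(2k+1,C,\pi)$, then $\tau^v$ fixes second components. On first
components it acts by the composite
\[
\cH_r\longrightarrow C\longrightarrow Ct\longrightarrow\cH_r
\]
of the inverse of the labelling at $v$, multiplication by $t$, and the
labelling at $v\tau$. All three are bijections given by right
multiplications, so $\tau^v\in G_{\lambda(v)}$.

Finally, a $\tau$-open ancestor of $v$ of odd depth has depth at least
$2k+1$. If it is a proper ancestor, then $n>2k+1$ and $\tau^v$ is the
identity.
\end{proof}

\section{The embedding and its length function}

\begin{theorem}\label{main}
Let $M$ be a finite $\cJ$-above semigroup generated by $Y$, and let
$\delta=2+2\sup\{h(m)\mid m\in M\}$. There is a monoid embedding
$\tau\mapsto\varphi_\tau$ of $\Rh_Y(M^I)$ in a wreath product
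$\cdots\circ(X_2,M_2)\circ(X_1,M_1)$ of $\delta$ monoids of total
transformations such that:
\begin{itemize}
\item[(i)] $M_{2k+1}$ consists of the identity and constant maps;
\item[(ii)] $M_{2k+2}$ consists of permutations and constant maps, and its
permutations form the group $\bigoplus_RG_R$, where $R$ runs over the
$\cR$-classes of height $k$ and $G_R$ is the Sch\"utzenberger group of an
$\cH$-class in $R$;
\item[(iii)] every $\varphi_\tau$ has the Zeiger property.
\end{itemize}
If $Y$ is finite, then all the $X_n$ and $M_n$ are finite.
\end{theorem}

\begin{proof}
By Lemma \ref{zeiger}, Proposition \ref{extend} applies to the labelled
tree $T$. The resulting morphism is injective by
Proposition \ref{extend}(ii), since the action on $T$ is faithful.

The types at even depth have trivial groups, which gives (i). The types
other than $0$ at depth $2k+1$ are $\cR$-classes of height $k$. All of
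these occur, because every element of $M^I$ is the last term of a chain in
$N$. This gives (ii).

Suppose that $x$ has odd length and that the local map of $\varphi_\tau$
at $x$ is not constant. By Proposition \ref{extend}(i),
$\langle x\rangle$ is $\tau$-open. If $x'$ is a longer word ending in $x$,
then $v=\langle x'\rangle$ is a proper descendant of $\langle x\rangle$.
So $v$ is $\tau$-open and the local map at $x'$ is $\tau^v$, which is the
identity by Lemma \ref{zeiger}. This gives (iii).

All $\cJ$-classes are finite. If $Y$ is finite too, then (T1)--(T3) show
that each vertex has finitely many sons. Hence all $Z_\lambda$ and
$\Lambda_n$ are finite, and so are $X_n$ and $M_n$.
\end{proof}

Theorem \ref{main} contains \cite[Theorem 8.21]{RS}, which permits partial
maps and subgroups of the $G_R$. The direct sum there is indexed by a
subfamily of the $\cR$-classes of height $k$. That subfamily includes
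every class with $G_R$ nontrivial, so the change of index set has no
effect.

We turn to length functions. The wreath product carries the function
\[
D(\varphi,\psi)=\sup\{n\le\delta\mid
\varphi\text{ and }\psi\text{ agree on the words of length }n\}.
\]
Rhodes and Silva define a function $H_Y$ on $N\times N$ as follows. For
chains $\sigma=(m_l,\dots,m_0)$ and $\tau=(m'_{l'},\dots,m'_0)$, let
$\sigma\wedge\tau=m_i$, where $i$ is the largest index such that
$m_i\gL m'_i$ and $m_j=m'_j$ for all $j<i$. Let $V$ be the set of pairs
$(\sigma,\tau)$ such that, for every $\rho\in\Rh(M^I)$,
\[
(\rho\sigma\wedge\rho\tau)\gL(\sigma\wedge\tau)\ \Longrightarrow\
(\rho\sigma\wedge\rho\tau)\gR(\rho\tau\wedge\rho\sigma).
\]
Then
\[
H_Y(\sigma,\tau)=
\begin{cases}
\delta&\text{if }\sigma=\tau,\\
2h(\sigma\wedge\tau)+1&\text{if }\sigma\ne\tau\text{ and }
(\sigma,\tau)\in V,\\
2h(\sigma\wedge\tau)&\text{otherwise.}
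\end{cases}
\]

\begin{corollary}\label{length}
The embedding of Theorem \ref{main} satisfies
$D(\varphi_\sigma,\varphi_\tau)=H_Y(\sigma,\tau)$ for all
$\sigma,\tau\in N$.
\end{corollary}

\begin{proof}
We may assume that $\sigma\ne\tau$. Put $p=\sigma\wedge\tau$,
$q=\tau\wedge\sigma$ and $k=h(p)$. By Proposition \ref{extend}(ii),
$D(\varphi_\sigma,\varphi_\tau)\ge n$ if and only if
$[\rho\sigma]_n=[\rho\tau]_n$ for all $\rho\in N$.

The definition of $\wedge$ gives $[\sigma]_{2k+2}\ne[\tau]_{2k+2}$. For
any $\rho\in\Rh(M^I)$, Lemma \ref{left}(i) shows that $\rho\sigma$ and
$\rho\tau$ have the same terms of height less than $k$, followed by terms
$p_\rho$ and $q_\rho$ in $\cL_p$. So $D(\varphi_\sigma,\varphi_\tau)$ is
$2k$ or $2k+1$, and it is $2k+1$ exactly when
\begin{equation}\label{test}
p_\rho\gR q_\rho
\end{equation}
for all $\rho\in N$.

On the other hand, either $\rho\sigma\wedge\rho\tau=p_\rho$ and
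$\rho\tau\wedge\rho\sigma=q_\rho$, or else
$\rho\sigma\wedge\rho\tau<_{\cL}p$ and $p_\rho=q_\rho$. Hence
$(\sigma,\tau)\in V$ exactly when \eqref{test} holds for all
$\rho\in\Rh(M^I)$.

It remains to assume \eqref{test} for $\rho\in N$ and deduce it for every
$\rho$. Taking $\rho=(I)$ gives $p\gR q$. If neither $p$ nor $q$ is the
last term of its chain, then $p_\rho=p$ and $q_\rho=q$. If both are last,
then $p_\rho=zp$, where $z$ is the last term of $\rho$ with $h(zp)=k$.
Since $z'p\gR z'q$ for every $z'$, we have $q_\rho=zq$ for the same $z$,
and \eqref{test} follows. If just one is last, say $p$, then $q_\rho=q$.
By Lemma \ref{left}(i), $p_\rho$ runs through all of $\cL_p$ as $\rho$
runs through $N$. Thus $\cL_p\subseteq\cR_q$, and \eqref{test} again holds
for every $\rho$.
\end{proof}

In particular, each relation $H_Y(\sigma,\tau)\ge n$ is a two-sided
congruence on $N$, namely the kernel of the action on words of length $n$.
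These congruences decrease with $n$ and have trivial intersection, so
$H_Y$ is a strict length function in the sense of \cite{RS}. Their classes
are the vertices of the Chiswell tree of $H_Y$. Because the congruences
are two-sided, $\sigma$ and $\tau$ act alike at depth $n$ of that tree
exactly when $H_Y(\sigma,\tau)\ge n$. Thus the action on the Chiswell tree
also has length function $H_Y$.

\end{document}
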